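\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\Lop}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{[\![#1]\!]}

\title{Stable relativistic star clusters of arbitrarily large redshift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isotropic steady states of the spherically symmetric Einstein--Vlasov system with a fixed bounded ansatz are known to be linearly stable at small central redshift and unstable at large central redshift. In 1970 Bisnovatyi-Kogan and Thorne asked whether a cluster of arbitrarily large central redshift can be stable. We prove that it can. The main step is a pointwise criterion. A steady state, isotropic or not, whose distribution decreases with the particle energy is linearly stable under spherically symmetric perturbations if $2m/r+4\pi r^2(3\rho+5p)\le\frac14(1-2m/r)$ inside the matter. No bound on the redshift or on the particle speeds is required. We then study the family $f=((E_0/E)^q-1)_+$, whose mass--radius curve has infinitely many turning points for every $q>4$. For $q\ge80$ every member is stable, and all central redshifts occur. For $4<q\le9.5$ the number of growing modes tends to infinity with the redshift. As corollaries, every isotropic cluster with $2m/r\le1/33$ is stable, and the self-similar clusters of infinite redshift have positive energy when $p/\rho\le1/39$.
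\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Einstein--Vlasov system and relativistic star clusters}

A relativistic star cluster is an ensemble of particles of unit mass which interact only through the gravitational field that they create. We set $G=c=1$, assume spherical symmetry, and write the metric as
\[
-e^{2\mu(t,r)}\dd t^2+e^{2\lambda(t,r)}\dd r^2+r^2\dd\Omega^2 .
\]
The particle density is a function $f(t,x,v)\ge0$ of $x,v\in\R^3$ which is invariant under simultaneous rotations of $x$ and $v$. Put
\[
r=|x|,\qquad w=\frac{x\cdot v}{r},\qquad L=|x\times v|^2,\qquad \eps=\sqrt{1+|v|^2}.
\]
With a prime denoting $\partial_r$, the Einstein--Vlasov system is (see \cite{Rein})
\begin{gather}
\partial_tf+e^{\mu-\lambda}\frac v\eps\cdot\partial_xf-\big(w\,\partial_t\lambda+e^{\mu-\lambda}\mu'\eps\big)\frac xr\cdot\partial_vf=0,\label{E:VL}\\
e^{-2\lambda}(2r\lambda'-1)+1=8\pi r^2\rho,\qquad e^{-2\lambda}(2r\mu'+1)-1=8\pi r^2p,\label{E:EIN1}\\
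\partial_t\lambda=-4\pi re^{\lambda+\mu}j,\label{E:EIN2}\\
e^{-2\lambda}\big(\mu''+(\mu'-\lambda')(\mu'+1/r)\big)-e^{-2\mu}\big(\partial_t^2\lambda+\partial_t\lambda\,\partial_t(\lambda-\mu)\big)=8\pi p_T,\label{E:EIN3}
\end{gather}
where
\[
\rho=\int\eps f\dd v,\quad p=\int\frac{w^2}{\eps}f\dd v,\quad j=\int wf\dd v,\quad p_T=\int\frac{L}{2r^2\eps}f\dd v .
\]
We impose $\lambda(t,0)=0=\mu(t,\infty)$. Then $e^{-2\lambda}=1-2m/r$, where $m=\int_0^r4\pi r^2\rho\dd r$.

In a static metric the particle energy $E=e^\mu\eps$ and the quantity $L$ are conserved along orbits. Steady states are therefore sought in the form $f_0=\varphi(E,L)$. They are called \emph{isotropic} if $\varphi$ depends on $E$ only. The usual measure of how relativistic a steady state is, is its \emph{central redshift}
\[
z=e^{-\mu(0)}-1 .
\]

\subsection{Redshift, turning points and related literature}

In Newtonian gravity, steady states with $\partial_E\varphi<0$ are linearly stable under spherically symmetric perturbations, however concentrated they are. This is the theorem of Doremus, Feix and Baumann \cite{DFB}, for which Kandrup and Sygnet \cite{KS} gave a short proof. Zel'dovich and Podurets \cite{ZP} argued that the relativistic situation is different, and that a sequence of clusters loses stability at its first binding energy maximum. Ipser and Thorne \cite{IT} developed the linear theory. The models then computed by Ipser \cite{Ipser3} all became unstable near $z\approx0.5$. This mattered because Hoyle and Fowler \cite{HF} had proposed clusters of large redshift as models of quasars.

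Bisnovatyi-Kogan and Zel'dovich \cite{BKZ} observed that self-similar clusters with $\rho\propto r^{-2}$ have infinite central redshift even when $m/r$ is everywhere small. Bisnovatyi-Kogan and Thorne \cite{BKT} then asked whether clusters of arbitrarily large central redshift can be stable. The tests available to them were inconclusive. Evidence for a positive answer came later from the simulations of Rasio, Shapiro and Teukolsky \cite{RST} and from the approximate static criteria in \cite{MR,BMRV}. To our knowledge there has been no proof.

The rigorous results concern two limiting regimes. Had\v zi\'c and Rein \cite{HR1,HR2} proved linear stability of isotropic clusters of sufficiently small redshift. Had\v zi\'c, Lin and Rein \cite{HLR} proved that, for a fixed ansatz whose equation of state approaches $p=\rho/3$ at high density, all clusters of sufficiently large redshift are unstable. G\"unther, Rein and Straub \cite{GRS} proved stability of small shells around a black hole. The computations in \cite{GSR} show that stability can persist past the first binding energy maximum. We refer to \cite{Rein} for a survey.

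For fluids the picture is much more complete, because growing modes are counted by the turning points of the mass--radius curve. This was proved by Lin and Zeng \cite{LZ} for Newtonian gases, by Had\v zi\'c and Lin \cite{HL} for relativistic gases, and by Lam \cite{Lam} for Newtonian liquids. Hao and Xu \cite{HX} treat relativistic liquids. An isotropic cluster has the same density and pressure as a certain fluid star, and it is stable if that star is \cite{Ipser2,HLR}. This comparison cannot reach large redshifts, since the fluid star is unstable there.

Our starting point is the scheme of \cite{Lam}, which has three parts.
\begin{enumerate}[(a)]
\item The energy is written in terms of a comoving displacement. The conservation laws then hold automatically, and growing modes are counted by an unconstrained Morse index.
\item The derivative along the family is a marginal mode, whose boundary values give the tangent of the mass--radius curve.
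\item At high central density the family is governed by a planar system, and the analysis at its rest point decides whether the count diverges.
\end{enumerate}
We apply (a) with a separate displacement for every particle orbit. Parts (b) and (c) then show that the winding of the curve and the count of growing modes, which agree for fluids, are governed by different quantities for clusters.

\subsection{Informal statement of the main results}

Theorem~\ref{T:LOCAL} states that a cluster with $\partial_E\varphi\le0$ is linearly stable if
\begin{equation}\label{E:COND}
\frac{2m/r+4\pi r^2(3\rho+5p)}{1-2m/r}\le\frac14\qquad\text{wherever }\rho>0 .
\end{equation}
This is a relativistic form of the Doremus--Feix--Baumann theorem. Its constant is explicit and independent of $\varphi$, and it covers anisotropic states. The condition bounds $r\mu'$ pointwise. It does not bound $\log(1+z)=\int_0^\infty\mu'\dd r$.

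Theorem~\ref{T:FAMILY} concerns the isotropic family $f_0=((E_0/E)^q-1)_+$. For $q\ge80$ all of its members satisfy \eqref{E:COND}. Thus there are stable clusters with a regular centre, compact support and any prescribed central redshift, which answers the question of \cite{BKT}. These clusters remain stable through infinitely many turning points of the mass. For
\begin{equation}\label{E:QSTAR}
4<q<q_*:=\frac{58+8\sqrt{34}}{11}=9.51\ldots
\end{equation}
the curve also winds infinitely often, but now the number of growing modes tends to infinity.

The quadratic form that we use is that of Ipser and Thorne \cite{IT}. Estimating it with a multiplier along particle orbits goes back to \cite{KS} and, in relativity, to \cite{HR1}. The multiplier used there requires all particles to be slow, which fails in a deep potential well. Two things are new here. First, splitting the displacement into its mean and its fluctuation removes the nonlocal terms without any assumption on the speeds. Second, a modified multiplier leads to a concave function of the squared velocity components, which need only be checked at three extreme velocities.

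All stability statements in this paper are linear and concern spherically symmetric perturbations.

\section{Formulation and results}

\subsection{Clusters, the power-law family and the mass--radius curve}

\begin{definition}[Cluster]\label{D:cluster}
A \emph{cluster} is a non-trivial static solution $(f_0,\lambda,\mu)$ of \eqref{E:VL}--\eqref{E:EIN3} with the following properties. We have $\lambda\in C^1([0,\infty))$ and $\mu\in C^2([0,\infty))$. The function $f_0=\varphi(E,L)$ is continuous and has compact support. For each $L$, the function $\varphi(\cdot,L)\ge0$ is non-increasing and locally absolutely continuous on $(0,\infty)$. We write $\varphi_E=\partial_E\varphi$.
\end{definition}

From now on $\lambda,\mu,\rho,p,p_T,m$ refer to a cluster. We use the radial quantities
\[
D=e^{\mu-\lambda},\qquad s=r\mu',\qquad \beta=r(\lambda'+\mu'),\qquad \Pi=8\pi r^2e^{2\lambda}p_T,
\]
and the kinematic quantities
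\begin{equation}\label{E:SIMPLEX}
u=\frac w\eps,\qquad \tau=\frac{L}{r^2\eps^2},\qquad \eta=\frac1{\eps^2},\qquad\text{so that}\quad u^2+\tau+\eta=1 .
\end{equation}
Here $u$ is the radial velocity and $\tau$ is the square of the tangential velocity.

\begin{lemma}[Static identities]\label{L:static}
Every cluster satisfies
\begin{gather}
s=e^{2\lambda}\Big(\frac mr+4\pi r^2p\Big),\qquad \beta=4\pi r^2e^{2\lambda}(\rho+p),\qquad rD'=(2s-\beta)D,\label{E:SB}\\
rs'=\Pi-s+\beta-2s^2+s\beta,\label{E:SPRIME}\\
4\pi r^2e^\lambda\int|\varphi_E|E^2u^2\dd v=D\beta.\label{E:MOMENT}
\end{gather}
In particular $s,\beta,\Pi\ge0$, and the left side of \eqref{E:COND} equals $2s+3\beta$.
\end{lemma}
\begin{proof}
The identities \eqref{E:SB} follow from \eqref{E:EIN1}. Equation \eqref{E:EIN3} reads $r^2\mu''+(2s-\beta)(s+1)=\Pi$, which gives \eqref{E:SPRIME}. Finally $\partial_wf_0=\varphi_Ee^\mu u$ at fixed $r$ and $L$. Hence
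\[
\int|\varphi_E|E^2u^2\dd v=-e^\mu\int\eps w\,\partial_wf_0\dd v=e^\mu(\rho+p).\qedhere
\]
\end{proof}

For $q>4$ consider the ansatz $\varphi=((E_0/E)^q-1)_+$, and set $y=\log E_0-\mu$. Then $\rho=\mathsf g(y)$ and $p=\mathsf p(y)$, where
\[
\mathsf g(y)=\int\eps\big(e^{qy}\eps^{-q}-1\big)_+\dd v,\qquad \mathsf p(y)=\int\frac{w^2}\eps\big(e^{qy}\eps^{-q}-1\big)_+\dd v .
\]
These are $C^1$ functions which vanish exactly for $y\le0$. The static equations reduce to
\begin{equation}\label{E:TOV}
m'=4\pi r^2\mathsf g(y),\qquad y'=-\frac{m+4\pi r^3\mathsf p(y)}{r(r-2m)},\qquad m(0)=0,\quad y(0)=\kappa .
\end{equation}
Ramming and Rein \cite{RR} proved that this problem has a unique global solution for each $\kappa>0$, and that $y$ has a zero $R_\kappa<\infty$, provided the ansatz is bounded below near the cut-off by $c(1-E/E_0)^k$ with $c>0$ and $k<3/2$. This holds here with $k=1$. The growth of $\varphi$ as $E\to0$ is irrelevant, because only $E/E_0\ge e^{-\kappa}$ occurs.

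\begin{definition}[Power-law family]\label{D:family}
For $q>4$ and $\kappa>0$, the solution of \eqref{E:TOV} defines a cluster with radius $R_\kappa$, mass $M_\kappa=m(R_\kappa)$ and cut-off energy $E_0=(1-2M_\kappa/R_\kappa)^{1/2}$. Its central redshift is $z_\kappa=e^\kappa/E_0-1$. The \emph{mass--radius curve} is $\kappa\mapsto(R_\kappa,M_\kappa)$.
\end{definition}

\begin{lemma}[Equation of state]\label{L:eos}
Let $\alpha=1/(q-1)$ and $c_q=\int\eps^{1-q}\dd v$. Then
\[
\mathsf p'=\mathsf g+\mathsf p,\qquad \mathsf g'(y)=e^\mu\int|\varphi_E|\eps^2\dd v\ge q\,\mathsf g(y),\qquad \mathsf p\le\alpha\mathsf g .
\]
As $y\to\infty$ we have $e^{-qy}(\mathsf g,\mathsf g',\mathsf p)\to c_q(1,q,\alpha)$.
\end{lemma}
\begin{proof}
At fixed $v$ we have $\partial_yf_0=E|\varphi_E|=qe^{qy}\eps^{-q}\mathbf 1_{\{\eps<e^y\}}\ge qf_0$. This gives the formula for $\mathsf g'$ and the inequalities $\mathsf g'\ge q\mathsf g$ and $\mathsf p'\ge q\mathsf p$. By \eqref{E:MOMENT} it also gives $\mathsf p'=\mathsf g+\mathsf p$, and so $\mathsf p\le\alpha\mathsf g$. The limits follow by monotone convergence, using $(q-1)\int w^2\eps^{-1-q}\dd v=c_q$.
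\end{proof}

\subsection{The linearised operator and the growing-mode count}\label{S:lin}

Let $\mathcal H$ be the space of spherically symmetric functions that are square integrable with respect to
\[
\mathrm d\omega=|\varphi_E|e^\lambda\dd x\dd v .
\]
We denote its inner product by $\ip\cdot\cdot$ and its norm by $\|\cdot\|$. For functions of $r$ we write $(a,b)=\int_0^\infty D(1+2s)ab\dd r$.

The static characteristic flow is Hamiltonian in the variables $(r,e^\lambda w)$, with Hamiltonian $E$. It therefore preserves $\mathrm d\omega$. Its generator $\T$ is skew-adjoint on $\mathcal H$ and reverses parity in $w$. We also denote $\T$ by a dot. Along an orbit,
\begin{equation}\label{E:ORBIT}
\dot r=Du,\qquad u^2=1-\frac{U_L(r)}{E^2},\qquad U_L(r)=e^{2\mu}\Big(1+\frac L{r^2}\Big).
\end{equation}
By Sard's theorem, $E^2$ is a regular value of $U_L$ for almost every $(E,L)$. Hence almost every orbit in $\{f_0>0\}$ is periodic and has two turning points, at which $u$ has simple zeros. In terms of the time $t$ along these orbits,
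\begin{equation}\label{E:DISINT}
\mathrm d\omega=4\pi^2|\varphi_E|\dd t\dd E\dd L ,
\end{equation}
with a sum over orbits if several share the same $(E,L)$. A function in the domain of $\T$ is $H^1$ on almost every orbit. If it is odd in $w$, it vanishes at the turning points. Let $\V$ be the space of odd functions in the domain of $\T$.

For odd $h\in\mathcal H$ define the \emph{comoving displacement} $\xi$ and its mean $\bar\xi$ by
\begin{equation}\label{E:XI}
h=e^\lambda w\,\xi,\qquad \bar\xi(r)=\frac{\int|\varphi_E|w^2\xi\dd v}{\int|\varphi_E|w^2\dd v},
\end{equation}
with $\bar\xi=0$ in vacuum. Equivalently, $Dh=Eu\xi$. The Hamiltonian flow generated by $h$ moves the turning points of each orbit and conserves the number of particles on it. No further constraint will be imposed. Set
\begin{equation}\label{E:LAMBDA}
\Lambda h=-4\pi re^{\lambda+\mu}\int|\varphi_E|wh\dd v=-\frac\beta r\,\bar\xi,\qquad Bh=\T h+Eu^2\Lambda h .
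\end{equation}
The second formula for $\Lambda h$ follows from \eqref{E:MOMENT}. For functions $\psi$ of $r$, the first formula gives
\begin{equation}\label{E:PAIR}
\ip{EDu\,\psi}{h}=-\int_0^\infty rD\,\psi\,\Lambda h\dd r .
\end{equation}
By Jensen's inequality, $\iint c\,E^2u^2\bar\xi^2\dd\omega\le\iint c\,D^2h^2\dd\omega$ for every function $c=c(r)\ge0$. Together with \eqref{E:MOMENT} and $\beta=O(r^2)$, this shows that
\begin{equation}\label{E:BOUNDED}
(\Lambda h,\Lambda h)+\|Eu^2\Lambda h\|^2\le C\|h\|^2 .
\end{equation}

Write a perturbation as $\delta f=|\varphi_E|(k-g)$, where $k\in\mathcal H$ is odd in $w$ and $g\in\mathcal H$ is even. Linearising \eqref{E:VL}--\eqref{E:EIN2} gives
\begin{gather*}
\partial_t\delta\lambda=\Lambda k,\qquad \partial_tg=Bk,\qquad \partial_tk=\T g-EDu\,\delta\mu',\\
\delta\mu'=\frac{1+2s}r\,\delta\lambda-4\pi re^{2\lambda}\int|\varphi_E|\frac{w^2}\eps g\dd v .
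\end{gather*}
By \eqref{E:PAIR}, the equation for $k$ has the weak form
\[
\partial_t\ip k{\tilde h}=-\ip g{B\tilde h}+(\delta\lambda,\Lambda\tilde h)\qquad\text{for all }\tilde h\in\V .
\]
Let $h(t)=\int_0^tk$, and let $g_0,\delta\lambda_0$ denote the initial values. Then
\begin{equation}\label{E:WAVE}
\begin{gathered}
g=g_0+Bh,\qquad\delta\lambda=\delta\lambda_0+\Lambda h,\\
\partial_t^2\ip h{\tilde h}+\A(h,\tilde h)=-\ip{g_0}{B\tilde h}+(\delta\lambda_0,\Lambda\tilde h),
\end{gathered}
\end{equation}
where
\begin{equation}\label{E:FORM}
\A(h,\tilde h)=\ip{Bh}{B\tilde h}-(\Lambda h,\Lambda\tilde h),\qquad \A(h):=\A(h,h).
\end{equation}
This is the form of \cite{IT}; see also \cite{HLR,GRS}. By \eqref{E:BOUNDED} it is closed and bounded below on $\V$. It thus defines a self-adjoint operator $\Lop$ on the odd part of $\mathcal H$, and $\partial_t^2k+\Lop k=0$. By a \emph{solution} of the linearised system we mean a solution of \eqref{E:WAVE} with $h$ continuous in $\V$ and $k$ continuous in $\mathcal H$. We measure it by
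\[
\mathcal N(t)=\|k\|^2+\|g\|^2+(\delta\lambda,\delta\lambda).
\]

\begin{definition}[Growing-mode count]
We let $n^u$ be the dimension of the negative spectral subspace of $\Lop$. By the min--max principle, this is the largest dimension of a subspace of $\V$ on which $\A$ is negative definite. When finite, it is the number of growing modes counted with multiplicity. A cluster is \emph{spectrally stable} if $n^u=0$. It is \emph{linearly stable} if, in addition, $\sup_t\mathcal N(t)\le C\mathcal N(0)$ for all solutions, with $C$ depending only on the cluster.
\end{definition}

\subsection{The stability criterion and the large redshift dichotomy}

\begin{theorem}[Pointwise stability criterion]\label{T:LOCAL}
Suppose that a cluster satisfies \eqref{E:COND}. Then
\begin{equation}\label{E:COERCIVE}
\A(h)\ge\frac1{10}\iint e^{2\mu-2\lambda}\,\frac{\mu'}r\,h^2\dd\omega\qquad\text{for all }h\in\V .
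\end{equation}
In particular the cluster is spectrally stable and $\ker\Lop=\{0\}$. If also $\rho(0)>0$, then $\inf\operatorname{spec}\Lop>0$ and the cluster is linearly stable.
\end{theorem}

\begin{theorem}[Stability at every redshift]\label{T:FAMILY}
Let $q>4$, and consider the family of Definition~\ref{D:family}.
\begin{enumerate}[(i)]
\item \emph{(Winding.)} The tangent $(\partial_\kappa R_\kappa,\partial_\kappa M_\kappa)$ never vanishes. It has a continuous polar angle $\vartheta(\kappa)$ such that
\[
n^u(\kappa)<\frac{\vartheta(\kappa)}\pi,\qquad\lim_{\kappa\to\infty}\vartheta(\kappa)=+\infty .
\]
In particular $M_\kappa$ has infinitely many local maxima and minima.
\item \emph{(Stability.)} If $q\ge80$, the cluster is linearly stable for every $\kappa>0$. Every $z\in(0,\infty)$ is the central redshift of one of these clusters.
\item \emph{(Instability.)} If $4<q<q_*$, with $q_*$ as in \eqref{E:QSTAR}, then $n^u(\kappa)\to\infty$ as $\kappa\to\infty$.
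\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) is in substance a combination of known ideas: the comparison with fluid stars \cite{Ipser2,HLR}, the fluid turning point principle \cite{HL,Lam}, and the mass--radius spiral \cite{Makino,HRU}. We include a direct proof. It shows that for clusters the turning point principle survives as an inequality. By part (ii), the gap in this inequality can tend to infinity.
\end{remark}

\begin{remark}
Part (ii) is consistent with the instability theorem of \cite{HLR}, because here $p/\rho$ tends to $1/(q-1)$ at high density. On the other hand, $\varphi$ can be changed for $E/E_0<e^{-\kappa}$ without changing the cluster with parameter $\kappa$. Each stable cluster in part (ii) therefore also belongs to a family with a bounded ansatz. Hence no instability threshold in the redshift can hold uniformly over bounded ansatz functions.
\end{remark}

\begin{remark}[What remains open]
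We do not claim that the constant $1/4$ in \eqref{E:COND} is sharp. We also do not determine the behaviour of $n^u(\kappa)$ at large $\kappa$ for $q_*\le q<80$.
\end{remark}

The first corollary replaces the small redshift hypothesis of \cite{HR1,HR2} by a universal bound on the compactness.

\begin{corollary}[Isotropic clusters]\label{C:iso}
Every isotropic cluster with $\sup_r2m/r\le1/33$ is linearly stable.
\end{corollary}

The second corollary concerns self-similar clusters of the type introduced in \cite{BKZ}. For $q>4$ put
\begin{equation}\label{E:XSTAR}
s_*=\frac2q,\qquad X_*=\frac{2(q-1)}{q^2+4q-4},\qquad\text{so that}\quad\frac{(1+\alpha)X_*}{1-2X_*}=s_* .
\end{equation}
Then
\begin{equation}\label{E:SING}
f_0=\frac{X_*}{4\pi c_q}E^{-q},\qquad e^\mu=r^{s_*},\qquad m=X_*r
\end{equation}
is a static solution on $r>0$. It has $p/\rho=1/(q-1)$, $s=\beta=s_*$ and infinite central redshift. For this solution we consider $\A$ on those $h\in\V$ that vanish outside a compact interval of positive radii.

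\begin{corollary}[Infinite redshift]\label{C:sing}
For the solution \eqref{E:SING}, the bound \eqref{E:COERCIVE} holds if $q\ge40$. If $4<q<q_*$, then $\A$ has infinite Morse index.
\end{corollary}

\section{Proof of results}

Section~\ref{S:LOCAL} proves Theorem~\ref{T:LOCAL}. Lemma~\ref{L:comoving} bounds the energy from below by an expression that is local on each orbit, and Lemma~\ref{L:mult} supplies the multiplier that makes this expression positive.

Section~\ref{S:FAMILY} proves Theorem~\ref{T:FAMILY}. Lemma~\ref{L:barrier} verifies \eqref{E:COND} along the whole family. Lemma~\ref{L:window} uses a planar system to find long, nearly self-similar intervals of radii. Lemmas~\ref{L:winding} and~\ref{L:compare} relate the marginal mode to the winding and to $n^u$, and Lemma~\ref{L:neg} produces negative directions. The corollaries are proved at the end.

\subsection{Proof of Theorem~\ref{T:LOCAL}}\label{S:LOCAL}

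\begin{lemma}[Comoving form of the energy]\label{L:comoving}
For $h\in\V$ put
\[
F=\T h-\frac{\beta D}r\,uh,\qquad \chi=Eu(\xi-\bar\xi).
\]
Then $\A(h)=\iint\mathcal I\dd\omega$, where
\begin{equation}\label{E:INTEGRAND}
\mathcal I=\Big(F+\frac\beta r\,u\chi\Big)^2+\frac{\beta(1+2s)}{r^2}\big(\chi^2-D^2h^2\big).
\end{equation}
For every real number $G$ we have, pointwise,
\begin{equation}\label{E:POINTWISE}
\mathcal I\ge2GhF-\Big(1+\frac{\beta u^2}{1+2s}\Big)G^2h^2-\frac{\beta(1+2s)D^2}{r^2}h^2 .
\end{equation}
\end{lemma}
\begin{proof}
Since $Eu\xi=Dh$, formula \eqref{E:LAMBDA} gives $Bh=F+\beta u\chi/r$. By \eqref{E:LAMBDA} and \eqref{E:MOMENT},
\[
(\Lambda h,\Lambda h)=\iint\frac{\beta(1+2s)}{r^2}E^2u^2\bar\xi^2\dd\omega .
\]
At each radius, $\bar\xi$ is the mean of $\xi$ for the weight $|\varphi_E|E^2u^2\dd v$. Hence $E^2u^2\bar\xi^2$ may be replaced in this integral by $E^2u^2\big(\xi^2-(\xi-\bar\xi)^2\big)=D^2h^2-\chi^2$. This proves \eqref{E:INTEGRAND}. To obtain \eqref{E:POINTWISE}, combine the inequalities
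\begin{gather*}
\Big(F+\frac\beta ru\chi\Big)^2\ge2Gh\Big(F+\frac\beta ru\chi\Big)-G^2h^2,\\
2Gh\frac\beta ru\chi+\frac{\beta(1+2s)}{r^2}\chi^2\ge-\frac{\beta u^2}{1+2s}G^2h^2.\qedhere
\end{gather*}
\end{proof}

The right side of \eqref{E:POINTWISE} no longer contains $\bar\xi$, so different orbits have been decoupled. We now choose $G$.

\begin{lemma}[The multiplier]\label{L:mult}
Let $K\in\R$. For $u\ne0$ put
\begin{gather*}
G=\frac{\dot u}u+\frac{KD}r\,u,\\
H=-\dot G-\frac{2\beta D}r\,uG-\Big(1+\frac{\beta u^2}{1+2s}\Big)G^2-\frac{\beta(1+2s)D^2}{r^2}.
\end{gather*}
Then $H\ge D^2r^{-2}\min(H_1,H_2,H_3)$, where
\begin{align*}
H_1&=\Pi+(3K-2)s+s^2\Big(2-\frac\beta{1+2s}\Big),\\
H_2&=\Pi+3(1-K)-(8-3K)s+2s^2-\beta-\frac{\beta(1-s)^2}{1+2s},\\
H_3&=K(1-K)-2Ks-\beta\Big(1+K+2s+\frac{K^2}{1+2s}\Big).
\end{align*}
\end{lemma}
\begin{proof}
\emph{Step 1: derivatives along an orbit.} At fixed $E$ and $L$ we have $\eta=e^{2\mu}/E^2$ and $\tau=e^{2\mu}L/(r^2E^2)$. Hence $r\partial_r\eta=2s\eta$ and $r\partial_r\tau=-2(1-s)\tau$. Differentiating $u^2=1-\eta-\tau$ and using $\dot r=Du$ gives
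\begin{equation}\label{E:UDOT}
\dot u=\frac DrJ,\qquad J=-s\eta+(1-s)\tau .
\end{equation}
Differentiating once more and using \eqref{E:SB},
\[
\frac{r^2}{D^2}\frac{\ddot u}u=(2s-\beta-1)J-rs'(\eta+\tau)-2s^2\eta-2(1-s)^2\tau .
\]
With \eqref{E:SPRIME}, this becomes
\begin{equation}\label{E:UDDOT}
-\frac{r^2}{D^2}\frac{\ddot u}u=(\Pi-2s+\beta+2s^2)\,\eta+(\Pi+3-8s+2\beta+2s^2)\,\tau .
\end{equation}

\emph{Step 2: a formula for $H$.} The terms $\dot u^2/u^2$ cancel in $\dot G+G^2$, and we find
\[
\dot G+G^2=\frac{\ddot u}u+\frac{D^2}{r^2}\Big(3KJ+K(K-1+2s-\beta)u^2\Big).
\]
Moreover $uG=DZ/r$ with $Z=J+Ku^2$. Therefore
\begin{align}
\frac{r^2}{D^2}H={}&(\Pi-2s+\beta+2s^2)\eta+(\Pi+3-8s+2\beta+2s^2)\tau-3KJ\notag\\
&+K(1-K-2s+\beta)u^2-2\beta Z-\frac{\beta Z^2}{1+2s}-\beta(1+2s).\label{E:H}
\end{align}

\emph{Step 3: concavity.} Fix $r$. Both $J$ and $Z$ are linear in $(\eta,\tau,u^2)$, and $\beta\ge0$. So the right side of \eqref{E:H} is a concave function on the simplex \eqref{E:SIMPLEX}, and its minimum is attained at a vertex. At the vertices $\eta=1$, $\tau=1$ and $u^2=1$, the pair $(J,Z)$ equals $(-s,-s)$, $(1-s,1-s)$ and $(0,K)$ respectively. Substitution in \eqref{E:H} gives $H_1$, $H_2$ and $H_3$.
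\end{proof}

\begin{remark}
The three vertices describe a particle at rest, a particle moving tangentially at the speed of light, and one moving radially at the speed of light. In the Newtonian limit, $G$ is the logarithmic derivative of $r^Kw$ along the orbit. The classical choice \cite{KS,HR1} is $K=1$, for which $H_3<0$ wherever there is matter. For $2/3<K<1$ all three values are positive when $s$ and $\beta$ are small and $s>0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:LOCAL}]
\emph{Step 1: positivity of $H$.} Take $K=7/10$. An orbit in $\{f_0>0\}$ visits only radii where $\rho>0$. There $2s+3\beta\le1/4$, so $s\le1/8$ and $\beta\le1/12$. It follows that $H_1\ge s/10$ and
\begin{align*}
H_2-\frac s{10}&\ge\frac9{10}-6s-2\beta\ge\frac9{10}-3(2s+3\beta)>0,\\
H_3-\frac s{10}&\ge\frac{21}{100}-\frac32s-\frac{61}{25}\beta\ge\frac{21}{100}-\frac{61}{75}(2s+3\beta)\ge\frac{21}{100}-\frac{61}{300}>0 .
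\end{align*}
In the second line we used $1+K+2s+K^2\le61/25$. By Lemma~\ref{L:mult},
\begin{equation}\label{E:HPOS}
H\ge\frac{D^2s}{10r^2}.
\end{equation}

\emph{Step 2: integration along orbits.} Let $h\in\V$. Consider a periodic orbit with simple turning points on which $h$ is $H^1$. Near a turning time $t_0$ we have $G=O(|t-t_0|^{-1})$ and $\dot G=O(|t-t_0|^{-2})$. Since $h(t_0)=0$, Hardy's inequality shows that $G^2h^2$ and $\dot Gh^2$ are integrable. The Cauchy--Schwarz inequality gives $h^2=o(|t-t_0|)$, so $Gh^2\to0$ at $t_0$. Integration by parts on each half of the orbit therefore gives
\[
\oint2Gh\,\T h\dd t=-\oint\dot G\,h^2\dd t .
\]
Inserting this in \eqref{E:POINTWISE}, we obtain $\oint\mathcal I\dd t\ge\oint Hh^2\dd t$. Now use \eqref{E:HPOS} and integrate over $(E,L)$ by \eqref{E:DISINT}. This proves \eqref{E:COERCIVE}. Since $\mu'\ge m/r^2>0$ wherever $\rho>0$ and $r>0$, the operator $\Lop$ is non-negative and has trivial kernel.

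\emph{Step 3: boundedness of solutions.} Suppose that $\rho(0)>0$. Then $\mu'/r\ge m/r^3$ is bounded below by a positive constant on the support, so $\A(h)\ge c\|h\|^2$. With \eqref{E:BOUNDED}, this shows that $\A(h)$ is equivalent to $\|h\|^2+\|\T h\|^2$ on $\V$. By the Riesz representation theorem there is $h_*\in\V$ such that
\[
\A(h_*,\tilde h)=\ip{g_0}{B\tilde h}-(\delta\lambda_0,\Lambda\tilde h)\quad\text{for all }\tilde h\in\V,\qquad \A(h_*)\le C\mathcal N(0).
\]
By \eqref{E:WAVE}, the function $h+h_*$ solves $\partial_t^2(h+h_*)+\Lop(h+h_*)=0$. Hence $\|k\|^2+\A(h+h_*)$ is constant in time, and it is at most $C\mathcal N(0)$. The formulas for $g$ and $\delta\lambda$ in \eqref{E:WAVE} now give $\mathcal N(t)\le C\mathcal N(0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:FAMILY}}\label{S:FAMILY}

Throughout this section $X=m/r$ and $Y=4\pi r^2\rho$. By \eqref{E:TOV},
\begin{equation}\label{E:XY}
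rX'=Y-X,\qquad rY'=2Y-4\pi r^2\mathsf g'(y)\,s .
\end{equation}

\begin{lemma}[A bound uniform in $\kappa$]\label{L:barrier}
If $q\ge80$, then \eqref{E:COND} holds for every $\kappa>0$.
\end{lemma}
\begin{proof}
Put $a=qX$ and $b=qY$. Since $\mathsf g'\ge q\mathsf g$ and $s\ge X$, equation \eqref{E:XY} gives
\[
ra'=b-a,\qquad rb'\le b(2-a).
\]
Hence the function $W=b-3a+\frac35a^2$ satisfies
\[
rW'\le b\Big(\frac a5-1\Big)+3a-\frac65a^2=\Big(\frac a5-1\Big)W-\frac3{25}a^3 .
\]
So $rW\exp\big(-\int_0^r\frac{a}{5r}\dd r\big)$ is non-increasing. It vanishes at $r=0$, and thus $W\le0$. That is,
\[
b\le3a-\frac35a^2\le\frac{15}4 .
\]
It follows that $ra'\le a(2-\frac35a)$, and therefore $a\le10/3$. Also $2a+3b\le11a-\frac95a^2<17$. Using $p\le\alpha\rho$, we conclude for $q\ge80$ that
\[
2s+3\beta\le\frac{2a+3b+5\alpha b}{q-2a}<\frac{18}{73}<\frac14.\qedhere
\]
\end{proof}

\begin{lemma}[Self-similar windows]\label{L:window}
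Let $q>4$ and $T,\delta>0$. For all sufficiently large $\kappa$ there is an interval $I=[r_1,e^Tr_1]\subset(0,R_\kappa)$ on which
\[
y\ge1/\delta,\qquad |X-X_*|+|Y-X_*|\le\delta .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: rescaling.} Substitute $r=e^{-q\kappa/2}\tilde r$, $m=e^{-q\kappa/2}\tilde m$ and $y=\kappa+\tilde y$. This leaves $X$ and $Y$ unchanged. It turns \eqref{E:TOV} into the same system with $\tilde y(0)=0$, and with $\mathsf g,\mathsf p$ replaced by $e^{-q\kappa}\mathsf g(\kappa+\tilde y)$ and $e^{-q\kappa}\mathsf p(\kappa+\tilde y)$. By Lemma~\ref{L:eos}, these functions converge in $C^1_{\rm loc}$ to $c_qe^{q\tilde y}$ and $\alpha c_qe^{q\tilde y}$.

The solutions therefore converge, locally uniformly, to the regular solution of the limit system on its interval of existence. Near the centre this follows from the contraction argument for the integrated equations, and away from it from continuous dependence.

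Since $\rho$ decreases, we have $Y\le3X$. For the same reason Buchdahl's bound $2X\le8/9$ holds \cite{Buchdahl}. The limit solution inherits these bounds, so it exists for all $\tilde r>0$. It remains to show that $(X,Y)\to(X_*,X_*)$ as $\tilde r\to\infty$ for the limit solution.

\emph{Step 2: the planar system.} In the variable $\theta=\log\tilde r$, the limit solution obeys
\begin{equation}\label{E:PLANAR}
\frac{\mathrm dX}{\mathrm d\theta}=Y-X,\qquad\frac{\mathrm dY}{\mathrm d\theta}=Y\Big(2-q\,\frac{X+\alpha Y}{1-2X}\Big).
\end{equation}
It has $Y>0$ and stays in the compact set $\{0\le Y\le3X,\ X\le4/9\}$. The only rest points in this set are the origin and $(X_*,X_*)$.

The point $(X_*,X_*)$ is a sink, because the Jacobian there has negative trace and positive determinant. The origin is a saddle whose stable manifold lies in the axis $Y=0$. Hence our orbit cannot converge to the origin, and there is no orbit homoclinic to the origin. Finally, after division by $Y$ the vector field has divergence
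\[
-\frac1Y-\frac{q\alpha}{1-2X}<0\qquad\text{on }\{Y>0,\ X<1/2\},
\]
so there are no periodic orbits. By the Poincar\'e--Bendixson theorem the orbit converges to $(X_*,X_*)$.
\end{proof}

We write
\[
c_1=4\pi r^2\mathsf g'(y),\qquad c_2=(1+2s)e^{2\lambda}.
\]
By Lemma~\ref{L:eos}, \eqref{E:SB} and \eqref{E:XSTAR}, the following limits hold uniformly on $I$ as $\delta\to0$:
\begin{equation}\label{E:LIMITS}
s\to s_*,\qquad\beta\to s_*,\qquad c_1\to qX_*,\qquad c_2\to\frac{1+2s_*}{1-2X_*}.
\end{equation}
The product of the last two limits is $(2-s_*)(1+2s_*)$.

The solution of \eqref{E:TOV} is $C^1$ in $\kappa$, since $\mathsf g$ and $\mathsf p$ are $C^1$. As in \cite{Lam}, we call the derivative $(\hat m,\hat y)=\partial_\kappa(m,y)$ the \emph{marginal mode}. Using $\mathsf p'=\mathsf g+\mathsf p$, we see that it solves
\begin{equation}\label{E:MARGINAL}
\hat m'=c_1\hat y,\qquad r\hat y'=-c_2\frac{\hat m}r-\beta\hat y,\qquad\hat m(0)=0,\quad\hat y(0)=1 .
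\end{equation}

\begin{lemma}[Winding of the tangent]\label{L:winding}
The tangent of the mass--radius curve never vanishes. It has a continuous polar angle $\vartheta(\kappa)$ which tends to $+\infty$ as $\kappa\to\infty$. The number of zeros of $\hat m$ in $(0,R_\kappa)$ is less than $\vartheta(\kappa)/\pi$.
\end{lemma}
\begin{proof}
By uniqueness for \eqref{E:MARGINAL}, the vector $(\hat y,\hat m/r)$ never vanishes. Let $\phi(r)$ be its continuous polar angle, normalised by $\phi(0+)=0$. Then
\begin{equation}\label{E:PRUFER}
r\phi'=c_1\cos^2\phi+c_2\sin^2\phi+(\beta-1)\sin\phi\cos\phi .
\end{equation}
On $(0,R_\kappa)$ we have $c_1,c_2>0$. So $\phi$ is positive, and it crosses multiples of $\pi/2$ only upwards. In particular $\hat m$ has fewer than $\phi(R_\kappa)/\pi$ zeros in $(0,R_\kappa)$.

Differentiating the relations $y(R_\kappa)=0$ and $M_\kappa=m(R_\kappa)$, and using $\rho(R_\kappa)=0$, gives
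\[
(\partial_\kappa R_\kappa,\partial_\kappa M_\kappa)=\Big(\frac{\hat y(R_\kappa)}{\mu'(R_\kappa)},\ \hat m(R_\kappa)\Big).
\]
Thus the tangent is obtained from $(\hat y,\hat m/r)|_{r=R_\kappa}$ by multiplying the two components by positive numbers. It therefore has a continuous polar angle $\vartheta$ which lies between the same multiples of $\pi/2$ as $\phi(R_\kappa)$, and which equals $\phi(R_\kappa)$ when the latter is such a multiple. This proves the bound on the number of zeros.

At the limiting values \eqref{E:LIMITS}, the quadratic form on the right of \eqref{E:PRUFER} is positive definite. Indeed, for $0<s_*<1/2$,
\[
4(2-s_*)(1+2s_*)-(1-s_*)^2=7+14s_*-9s_*^2>0 .
\]
So for small $\delta$ we have $r\phi'\ge c>0$ on the interval $I$ of Lemma~\ref{L:window}, with $c$ independent of $T$. Consequently $\phi(R_\kappa)\ge cT-\pi/2$ for all large $\kappa$. Since $T$ is arbitrary, $\vartheta(\kappa)\to+\infty$.
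\end{proof}

\begin{lemma}[Comparison with the marginal mode]\label{L:compare}
The count $n^u(\kappa)$ is at most the number of zeros of $\hat m$ in $(0,R_\kappa)$.
\end{lemma}
\begin{proof}
\emph{Step 1: a fluid lower bound.} For $h\in\V$ put
\[
m_h=re^{-2\lambda}\Lambda h,\qquad\rho_h=-\int|\varphi_E|\,\eps\,Bh\dd v .
\]
Let $\psi\in C_c^1([0,\infty))$. The skew-adjointness of $\T$, together with \eqref{E:PAIR} and \eqref{E:MOMENT}, gives
\[
-\int_0^\infty4\pi r^2\rho_h\,e^{\lambda+\mu}\psi\dd r=\ip{Bh}{E\psi}=\int_0^\infty m_h\,(e^{\lambda+\mu}\psi)'\dd r .
\]
Hence $m_h=\int_0^r4\pi r^2\rho_h\dd r$, which is the linearisation of the first equation in \eqref{E:EIN1}. In particular $m_h$ is continuous, and it vanishes at $0$ and at $R_\kappa$.

By the Cauchy--Schwarz inequality and Lemma~\ref{L:eos}, $\rho_h^2\le e^{-\mu}\mathsf g'(y)\int|\varphi_E|(Bh)^2\dd v$. It follows that $\int_0^{R_\kappa}(m_h')^2/c_1\dd r<\infty$ and
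\begin{equation}\label{E:FLUID}
\A(h)\ge\int_0^{R_\kappa}e^{\lambda+\mu}\Big(\frac{(m_h')^2}{c_1}-\frac{c_2m_h^2}{r^2}\Big)\dd r .
\end{equation}

\emph{Step 2: Picone's identity.} Suppose that $m_h$ vanishes at every zero of $\hat m$ in $(0,R_\kappa)$. By \eqref{E:MARGINAL}, on any interval where $\hat m\ne0$ the integrand in \eqref{E:FLUID} equals
\[
\frac{e^{\lambda+\mu}}{c_1}\Big(m_h'-\frac{\hat m'}{\hat m}m_h\Big)^2+\Big(e^{\lambda+\mu}\,\frac{\hat y\,m_h^2}{\hat m}\Big)' .
\]
We claim that the boundary terms vanish. This is clear at $R_\kappa$ if $\hat m(R_\kappa)\ne0$. At a zero $r_0\in[0,R_\kappa]$ of $\hat m$ we have $\hat y(r_0)\neq0$, so that
\[
\hat m(r)=\big(\hat y(r_0)+o(1)\big)\int_{r_0}^rc_1\dd r,\qquad\text{while}\qquad m_h(r)^2=o\Big(\Big|\int_{r_0}^rc_1\dd r\Big|\Big)
\]
by the Cauchy--Schwarz inequality. This proves the claim, and so $\A(h)\ge0$. We have imposed one linear condition on $h$ for each zero of $\hat m$, and the lemma follows.
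\end{proof}

Lemma~\ref{L:winding} shows that the tangent winds for every $q>4$. The sign of the cluster's energy in the self-similar region is governed by a different quantity,
\[
\Delta(q)=\frac{11q^2-116q+108}{4q^2(q+1)},
\]
which is negative for $4<q<q_*$. Test functions localised in this region were used in \cite{HLR} to produce one negative direction.

\begin{lemma}[Negative directions]\label{L:neg}
If $q>4$ and $\Delta(q)<0$, then $n^u(\kappa)\to\infty$ as $\kappa\to\infty$.
\end{lemma}
\begin{proof}
\emph{Step 1: displacements independent of $v$.} Let $I=[r_1,e^Tr_1]$ be as in Lemma~\ref{L:window}, and put $\theta=\log(r/r_1)$. For $\zeta\in C_c^\infty((0,T))$ take
\[
\xi=(r/D)^{1/2}\zeta(\theta),\qquad h=e^\lambda w\xi\in\V .
\]
Then $\chi=0$. Using $h=Eu\xi/D$, \eqref{E:SB} and \eqref{E:UDOT}, we find
\[
F=\frac Er\big((\tau-s)\xi+u^2(r\xi'-s\xi)\big).
\]
Also $r\xi'-s\xi=(r/D)^{1/2}(\zeta_\theta+\ell\zeta)$, where $\ell=(1-4s+\beta)/2$. For a function $Q$ of $v$, write
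\[
\av Q=\frac{\int|\varphi_E|E^2Q\dd v}{\int|\varphi_E|E^2u^2\dd v}.
\]
Lemma~\ref{L:comoving} and \eqref{E:MOMENT} give
\begin{equation}\label{E:TEST}
\A(h)=\int_0^T\beta\Big(\av{\big((\tau-s+\ell u^2)\zeta+u^2\zeta_\theta\big)^2}-\beta(1+2s)\zeta^2\Big)\dd\theta .
\end{equation}

\emph{Step 2: the limit form.} At a fixed radius, the weight $|\varphi_E|E^2$ is proportional to $\eps^{1-q}\mathbf 1_{\{\eps<e^y\}}$. As $y\to\infty$, the moments in \eqref{E:TEST} converge to those of the integrable weight $\eps^{1-q}$. Integration by parts in $v$ gives these limits as
\[
\av1=q-1,\quad\av{u^2}=1,\quad\av\tau=2,\quad\av{u^4}=\frac3{q+1},\quad\av{u^2\tau}=\frac2{q+1},\quad\av{\tau^2}=\frac8{q+1}.
\]
By \eqref{E:LIMITS}, the coefficients in \eqref{E:TEST} thus converge uniformly to constants as $\delta\to0$, and $\ell\to\ell_*=(1-3s_*)/2$. In the limit the term $\zeta\zeta_\theta$ integrates to zero. The coefficient of $s_*\zeta^2$ is
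\begin{align*}
&s_*^2(q-1)-4s_*-2s_*\ell_*+\frac{8+4\ell_*+3\ell_*^2}{q+1}-s_*(1+2s_*)\\
&\qquad=-4s_*+\frac{43-42s_*+27s_*^2}{4(q+1)}=\Delta(q).
\end{align*}
The limit form is therefore
\begin{equation}\label{E:LIMITFORM}
s_*\int_0^T\Big(\frac3{q+1}\zeta_\theta^2+\Delta(q)\zeta^2\Big)\dd\theta .
\end{equation}

\emph{Step 3: conclusion.} Let $N\in\mathbb N$. Since $\Delta(q)<0$, we can choose $T$ so large that \eqref{E:LIMITFORM} is negative definite on an $N$-dimensional subspace of $C_c^\infty((0,T))$. For small $\delta$, the form \eqref{E:TEST} is negative definite on the same subspace. The map $\zeta\mapsto h$ is injective, so $n^u(\kappa)\ge N$ for all large $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:FAMILY}]
\emph{Part (i).} This follows from Lemmas~\ref{L:winding} and~\ref{L:compare}. Since $\vartheta$ is continuous and tends to $+\infty$, the derivative $\partial_\kappa M_\kappa$ takes both signs for arbitrarily large $\kappa$.

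\emph{Part (ii).} Each member of the family has $\rho(0)>0$. Linear stability therefore follows from Lemma~\ref{L:barrier} and Theorem~\ref{T:LOCAL}.

The redshift $z_\kappa$ is continuous in $\kappa$, and $z_\kappa\ge e^\kappa-1\to\infty$. Since $m/r^3$ is non-increasing,
\[
\kappa=\int_0^{R_\kappa}\mu'\dd r\ge\int_0^{R_\kappa}\frac m{r^2}\dd r\ge\frac{M_\kappa}{2R_\kappa}.
\]
Hence $E_0\to1$ and $z_\kappa\to0$ as $\kappa\to0$. So $z_\kappa$ takes every positive value.

\emph{Part (iii).} This is Lemma~\ref{L:neg}. The count is finite for each $\kappa$ by part (i), so it counts eigenvalues of $\Lop$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:iso}]
For an isotropic cluster we have $p\le\rho/3$. The density is non-increasing, because $\mu$ increases and $\varphi$ is non-increasing. Hence $\rho(0)>0$ and $4\pi r^2\rho\le3m/r$. The left side of \eqref{E:COND} is then at most
\[
\frac{16\,m/r}{1-2m/r}\le\frac{8/33}{32/33}=\frac14,
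\]
and Theorem~\ref{T:LOCAL} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:sing}]
The identities of Lemma~\ref{L:static} hold for \eqref{E:SING}, because $q>4$. For $L>0$, the potential $U_L=r^{2s_*}(1+L/r^2)$ tends to infinity as $r\to0$ and as $r\to\infty$. So almost every orbit is again periodic with simple turning points. The restriction on the support of $h$ makes all the integrals in Lemma~\ref{L:comoving} finite.

For $q\ge40$ we have $2s+3\beta=10/q\le1/4$. Steps 1 and 2 of the proof of Theorem~\ref{T:LOCAL} then apply unchanged and give \eqref{E:COERCIVE}.

For the test functions of Lemma~\ref{L:neg}, the form $\A$ equals \eqref{E:LIMITFORM} exactly, for every $T$. It therefore has infinite Morse index when $4<q<q_*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMRV} G.~S. Bisnovatyi-Kogan, M.~Merafina, R.~Ruffini and E.~Vesperini, Stability of dense stellar clusters against relativistic collapse. II, \emph{Astrophys. J.} 500 (1998), 217.

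\bibitem{BKT} G.~S. Bisnovatyi-Kogan and K.~S. Thorne, Relativistic gas spheres and clusters of point masses with arbitrarily large central redshifts: can they be stable?, \emph{Astrophys. J.} 160 (1970), 875.

\bibitem{BKZ} G.~S. Bisnovatyi-Kogan and Ya.~B. Zel'dovich, Models of clusters of point masses with great central red shift, \emph{Astrofizika} 5 (1969), 223.

\bibitem{Buchdahl} H.~A. Buchdahl, General relativistic fluid spheres, \emph{Phys. Rev.} 116 (1959), 1027.

\bibitem{DFB} J.-P. Doremus, M.~R. Feix and G.~Baumann, Stability of encounterless spherical stellar systems, \emph{Phys. Rev. Lett.} 26 (1971), 725.

\bibitem{GRS} S.~G\"unther, G.~Rein and C.~Straub, A Birman--Schwinger principle in general relativity: linearly stable shells of collisionless matter surrounding a black hole, arXiv:2204.10620.

\bibitem{GSR} S.~G\"unther, C.~Straub and G.~Rein, Collisionless equilibria in general relativity: stable configurations beyond the first binding energy maximum, \emph{Astrophys. J.} 918 (2021), 48.

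\bibitem{HL} M.~Had\v zi\'c and Z.~Lin, Turning point principle for relativistic stars, \emph{Comm. Math. Phys.} 387 (2021), 729--759.

\bibitem{HLR} M.~Had\v zi\'c, Z.~Lin and G.~Rein, Stability and instability of self-gravitating relativistic matter distributions, \emph{Arch. Ration. Mech. Anal.} 241 (2021), 1--89.

\bibitem{HR1} M.~Had\v zi\'c and G.~Rein, Stability for the spherically symmetric Einstein--Vlasov system: a coercivity estimate, \emph{Math. Proc. Cambridge Philos. Soc.} 155 (2013), 529.

\bibitem{HR2} M.~Had\v zi\'c and G.~Rein, On the small redshift limit of steady states of the spherically symmetric Einstein--Vlasov system and their stability, \emph{Math. Proc. Cambridge Philos. Soc.} 159 (2015), 529.

\bibitem{HX} Z.~Hao and J.~Xu, Linear stability and a turning point principle for barotropic liquid stars with a free boundary in general relativity, arXiv:2610.32138.

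\bibitem{HRU} J.~M. Heinzle, N.~R\"ohr and C.~Uggla, Dynamical systems approach to relativistic spherically symmetric static perfect fluid models, \emph{Classical Quantum Gravity} 20 (2003), 4567.

\bibitem{HF} F.~Hoyle and W.~A. Fowler, Gravitational red-shifts in quasi-stellar objects, \emph{Nature} 213 (1967), 373.

\bibitem{Ipser2} J.~R. Ipser, Relativistic, spherically symmetric star clusters. II. Sufficient conditions for stability against radial perturbations, \emph{Astrophys. J.} 156 (1969), 509.

\bibitem{Ipser3} J.~R. Ipser, Relativistic, spherically symmetric star clusters. III. Stability of compact isotropic models, \emph{Astrophys. J.} 158 (1969), 17.

\bibitem{IT} J.~R. Ipser and K.~S. Thorne, Relativistic, spherically symmetric star clusters. I. Stability theory for radial perturbations, \emph{Astrophys. J.} 154 (1968), 251.

\bibitem{KS} H.~E. Kandrup and J.-F. Sygnet, A simple proof of dynamical stability for a class of spherical clusters, \emph{Astrophys. J.} 298 (1985), 27.

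\bibitem{Lam} K.~M. Lam, A turning point principle for liquid Lane--Emden stars, arXiv:2607.24530.

\bibitem{LZ} Z.~Lin and C.~Zeng, Separable Hamiltonian PDEs and turning point principle for stability of gaseous stars, \emph{Comm. Pure Appl. Math.} 75 (2022), 2511.

\bibitem{Makino} T.~Makino, On the spiral structure of the $(R,M)$-diagram for a stellar model of the Tolman--Oppenheimer--Volkoff equation, \emph{Funkcial. Ekvac.} 43 (2000), 471.

\bibitem{MR} M.~Merafina and R.~Ruffini, On stable relativistic star clusters with arbitrarily large central redshift, \emph{Astrophys. J.} 454 (1995), L89.

\bibitem{RR} T.~Ramming and G.~Rein, Spherically symmetric equilibria for self-gravitating kinetic or fluid models in the nonrelativistic and relativistic case: a simple proof for finite extension, \emph{SIAM J. Math. Anal.} 45 (2013), 900.

\bibitem{RST} F.~A. Rasio, S.~L. Shapiro and S.~A. Teukolsky, On the existence of stable relativistic star clusters with arbitrarily large central redshifts, \emph{Astrophys. J.} 336 (1989), L63.

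\bibitem{Rein} G.~Rein, Stability and instability results for equilibria of a (relativistic) self-gravitating collisionless gas: a review, \emph{Classical Quantum Gravity} 40 (2023), 193001.

\bibitem{ZP} Ya.~B. Zel'dovich and M.~A. Podurets, The evolution of a system of gravitationally interacting point masses, \emph{Astron. Zh.} 42 (1965), 963.

\end{thebibliography}

\end{document}
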